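# Online Chores with Known Totals: Tight Ratios for PROPX and PROP, and MMS Bounded Away from 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indivisible chores arrive online and must be assigned to $n$ agents with additive costs whose totals are known. Chen and Tan left the competitive ratio open for three fairness notions in this model. For PROPX we show that it is exactly $n/\lceil n/2\rceil$ for every $n$. For PROP we show that it is $(1+o(1))\log_2 n$. For maximin shares we give a $25/13$-approximation for every $n$, where the previous guarantee $2-1/n$ tends to $2$. For two agents we improve $\sqrt2$ to $7/5$.

## 1. Introduction

### Model

There are $n\ge2$ agents and a finite sequence $M$ of chores, of unknown length. Agent $i$ has a nonnegative additive cost function $c_i$, normalized so that $c_i(M)=n$. When a chore arrives, its $n$ costs are revealed, and a deterministic algorithm must assign it irrevocably.

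The maximin share $\mu_i$ of agent $i$ is the minimum of $\max_j c_i(P_j)$ over all partitions $(P_1,\dots,P_n)$ of $M$. For $\alpha\ge1$, an allocation $A=(A_1,\dots,A_n)$ is

- **$\alpha$-PROP** if $c_i(A_i)\le\alpha$ for all $i$;
- **$\alpha$-PROPX** if $c_i(A_i\setminus\{e\})\le\alpha$ for all $i$ and all $e\in A_i$;
- **$\alpha$-MMS** if $c_i(A_i)\le\alpha\mu_i$ for all $i$.

For a notion $F$, let $F(A)$ be the least $\alpha\ge1$ for which $A$ is $\alpha$-$F$, and let $F^*=\min_A F(A)$. Following Chen and Tan [6], the competitive ratio of an algorithm is the supremum of $F(A)/F^*$ over all instances, where $A$ is its output. Let $\mathrm{CR}_F(n)$ be the infimum of this ratio over all algorithms.

Since $F^*\ge1$, an algorithm that is always $\alpha$-$F$ is $\alpha$-competitive. Every additive chores instance has an exact PROPX allocation [4], so for PROPX the converse also holds.

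### Previous results

The main result of [6] is a classification of competitive ratios for online fair division. Neoh and Teh [7] have since settled its open PROP1 entries, which concern unknown totals. For normalized chores with general costs, the classification has four open entries. To my knowledge, the best previous bounds for them are as follows.

| Notion | Lower bound | Upper bound | This paper |
|---|---|---|---|
| PROPX | $n/(n-1)$ [6] | $n$ [6] | exactly $n/\lceil n/2\rceil$ |
| MMS, $n\ge3$ | $1.585$ as $n\to\infty$ [1] | $2-1/n$ [8] | at most $\min\{\frac{25}{13},\,2-\frac1{\lfloor n/2\rfloor+1}\}$ |
| MMS, $n=2$ | $15/11$ [8] | $\sqrt2$ [8] | at most $7/5$ |
| PROP, $n\ge3$ | $2$ [6] | $n$ [6]; $e\log_2n$ via [5] | $(1+o(1))\log_2n$ |

The logarithmic upper bound for PROP is not stated in [6], but it follows directly from online load balancing on unrelated machines [2, 5].

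### New results

**Theorem 1.** For every $n\ge2$,
$$\mathrm{CR}_{\rm PROPX}(n)=\frac{n}{\lceil n/2\rceil}.$$
This ratio is attained. The lower bound holds even when all costs are strictly positive.

**Theorem 2.** There are online algorithms that always return

- (a) a $\frac{25}{13}$-MMS allocation, for every $n$;
- (b) a $\big(2-\frac1{\lfloor n/2\rfloor+1}\big)$-MMS allocation, for every $n$;
- (c) a $\frac75$-MMS allocation, for $n=2$.

Together these improve the upper bounds of [8] for every $n\ge2$.

**Theorem 3.** For $n\ge4$,
$$\log_2n-\log_2\log_2n\;\le\;\mathrm{CR}_{\rm PROP}(n)\;\le\;\log_2n+O\big(\sqrt{\log n\,\log\log n}\big).$$

### Credit for techniques

Giving each chore to the cheapest active agent is the basic rule of Zhou, Bai and Wu [8].

The recent preprint [9] studies a different model, in which maximin shares are announced. Its Algorithm 3 selects $j$ agents to receive multiple chores and works with the bound $\max\{n/j,\,2-1/j\}$. At the best $j$, this is the value in Theorem 2(b). Lemma 4 below uses a similar division of roles, and I regard 2(b) only as the known-totals counterpart of that bound. The main point of Theorem 2 is the constant in (a), which stays away from $2$.

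Bounding the optimum by means of $n+1$ large jobs is standard in scheduling. Theorem 3 adapts the tournament of Azar, Naor and Rom [3] and the exponential potential of Aspnes et al. [2]. What is new there is the lower bound under normalization and the matching leading constant.

### Notation

At any moment, the *load* $\ell_i$ is the cost to $i$ of her current bundle. Her *remainder* $R_i$ is her announced total minus her cost for all chores assigned so far, whoever received them. Ties are broken arbitrarily.

## 2. A pairing lemma

**Lemma 4.** Suppose that at some moment we have a number $C$, a nonempty set $W$ of *workers* with loads at most $C$, and a disjoint set $S$ of *spares*. Suppose that $|S|\ge|W|-1$ and
$$R_i\le\sum_{j\in W}(C-\ell_j)\qquad\text{for every }i\in W.\tag{1}$$
Then the remaining chores can be assigned online within $W\cup S$ so that each worker ends with load at most $C$ and each spare receives at most one more chore.

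*Proof.* When $e$ arrives, let $j\in W$ minimize $c_j(e)$. Assigning $e$ lowers every $R_i$ with $i\in W$ by at least $c_j(e)$.

If $\ell_j+c_j(e)\le C$, give $e$ to $j$. The right side of (1) falls by exactly $c_j(e)$.

Otherwise $|W|\ge2$, because for $W=\{j\}$ inequality (1) would give $c_j(e)\le R_j\le C-\ell_j$. Hence $S\neq\emptyset$. Give $e$ to a spare, delete that spare from $S$, and delete $j$ from $W$. The right side of (1) falls by $C-\ell_j<c_j(e)$.

In both cases the hypotheses are preserved. ∎

## 3. PROPX: proof of Theorem 1

Put $k=\lceil n/2\rceil$.

### Upper bound

Apply Lemma 4 at the start, with $k$ workers, $n-k\ge k-1$ spares and $C=n/k$. Both sides of (1) equal $n$. Each agent ends with load at most $n/k$ or with at most one chore. The allocation is therefore $(n/k)$-PROPX.

### Lower bound

An agent whose first chore is negligible gains almost nothing from the "up to any chore" relaxation. The adversary forces $k+1$ agents into this position, while keeping enough of their total cost in reserve to block them $k$ more times.

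Suppose that an algorithm is always $\alpha$-PROPX, where $1\le\alpha<n/k$. Choose $\varepsilon>0$ and $L>k$ such that, with $a=\alpha+2\varepsilon$,
$$La+\varepsilon<n.$$
Then choose $\eta\in(0,1)$ such that
$$\rho:=(1-\eta)^{k-1}\big(1+(L-1)\eta\big)>1.$$
This is possible because at $\eta=0$ the expression equals $1$ and has derivative $L-k>0$.

Call an agent *open* if her bundle is nonempty, and *empty* otherwise. In both stages below, the $t$-th chore of the sequence costs $\varepsilon2^{-t}$ to every empty agent. So the chores up to and including the first one an agent receives cost her less than $\varepsilon$ in total.

**Claim.** As long as all remainders are positive, every open agent has $\ell_i<a$.

Indeed, the adversary could end the instance with one chore that costs $R_i$ to each agent $i$. Removing an open agent's first chore from her final bundle leaves cost at least $\ell_i-\varepsilon$. Thus $\ell_i\le\alpha+\varepsilon<a$, which proves the claim.

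For an open agent, define
$$X_i=R_i-L(a-\ell_i).$$
Just after she opens, $X_i>n-\varepsilon-La>0$.

**Stage 1.** While at most $k$ agents are open, present a chore that costs $\eta X_i$ to each open agent $i$.

We check by induction that all $R_i$ and $X_i$ stay positive. Before a step, the claim gives $0<X_i<R_i\le n$ for each open agent. The new chore therefore leaves every remainder positive. For an agent who was already open, $X_i$ is multiplied by

- $1+(L-1)\eta$ if she receives the chore;
- $1-\eta$ if she does not.

Both factors are positive, which completes the induction.

Whenever an already open agent receives the chore, the product of the $X_i$ over the open agents is multiplied by at least $\rho>1$. This product is positive and at most $n^k$. So after finitely many chores another agent must open. Stage 1 therefore ends, with exactly $k+1\le n$ open agents, all having $X_i>0$.

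**Stage 2.** Present chores that cost $a-\ell_i$ to each open agent $i$, until one of them is given to an already open agent.

Only $n-k-1$ agents are empty, so this stage has at most $n-k\le k$ chores. Consider an agent at the first moment of the stage at which she is open. Since $X_i>0$, at that moment
$$R_i>L(a-\ell_i)>k(a-\ell_i)>0.$$
Her load does not change before the last chore of the stage, so her remainder stays positive to the end. The remainders of empty agents also stay positive.

The recipient of the last chore now has load exactly $a$, contradicting the claim. Every cost used is strictly positive. ∎

## 4. MMS: proof of Theorem 2

Fix the target ratio $\alpha$, and call agent $i$'s bundle *acceptable* if $\ell_i\le\alpha\mu_i$. We have $\mu_i\ge c_i(M)/n$, and $\mu_i\ge c_i(e)$ for every chore $e$. The second inequality gives:

> **(∗)** If $\ell_i\le(\alpha-1)\mu_i$, then agent $i$'s bundle is acceptable after adding any one chore.

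### 4.1 Part (a)

Let $\alpha=25/13$. Rescale the costs so that every total is $39n$. Then $\mu_i\ge39$, and we have three facts.

- **(A1)** A load of at most $75$ is acceptable.
- **(A2)** An agent with load at most $36$ can accept any one chore.
- **(A3)** If some $n+1$ chores each cost agent $i$ more than $26$, and her load is at most $48$, then she can accept any one chore.

Fact (A1) is immediate, and (A2) follows from (∗). For (A3), every $n$-partition puts two of those chores together. So $\mu_i>52$ and $(\alpha-1)\mu_i>48$, and (∗) applies.

Classify the agents by their current loads.

| Class | Load | Number of agents |
|---|---|---|
| low | $[0,10)$ | $p$ |
| parked | $[10,36]$ | $r$ |
| middle | $(36,42]$ | $g$ |
| high | $(42,\infty)$ | $f$ |

The algorithm has two phases. We will show that after the first phase, either the low agents or the middle agents can serve as the workers for the rest of the sequence.

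#### Phase 1

While $p\ge r+2$, assign each arriving chore $e$ as follows. The *eligible* agents are all low agents, together with the middle agents $i$ for whom $\ell_i+c_i(e)\le75$. Give $e$ to an eligible agent for whom it is cheapest.

All bundles stay acceptable, by (A1) and (A2). If the input ends during this phase, we are done.

Each step lowers $p-r$ by at most $2$ and lowers $p$ by at most $1$. So when the phase ends,
$$p\ge1,\qquad d:=p-r\in\{0,1\}.$$
From now on, the class names and the numbers $p,r,g,f$ refer to this moment. Let $B_j$ be agent $j$'s bundle at this moment, and let $b_j=c_j(B_j)$.

**Lemma 5.**

1. If $i$ is low, then $c_i(B_j)\ge b_j$ for every $j$.
2. If $i$ is middle, then $c_i(B_j)\ge\min\{b_j,33\}$ for every $j$.
3. If $i$ is middle, then at least $f+g$ chores of Phase 1 each cost her more than $26$.

*Proof.* A low agent was eligible for every chore. This gives statement 1.

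Parked agents receive nothing in Phase 1, and loads never decrease. So a middle agent $i$ was low or middle throughout the phase. If she was ineligible for $e$, then $c_i(e)>75-42=33$. Therefore
$$c_i(e)\ge\min\{c_j(e),33\}\qquad\text{for all }j\text{ and all }e\in B_j.\tag{2}$$
Summing over $e\in B_j$ gives statement 2.

A middle or high agent $j$ was never parked. So a single chore took her load from below $10$ to above $36$. That chore costs her more than $26$, and by (2) it also costs $i$ more than $26$. This gives statement 3. ∎

#### Phase 2

Put
$$\Delta=\sum_{j\text{ middle}}(39-b_j).$$
Since middle loads exceed $36$, we have $\Delta\le3g$. The algorithm distinguishes two cases.

**Case 1: $\Delta\le7r+3f+36d$.**

Let $W$ be the set of low agents and $S$ the set of parked agents. Then $W\neq\emptyset$ and $|S|\ge|W|-1$. For $i\in W$, Lemma 5(1) and $n=p+r+g+f$ give
$$
\begin{aligned}
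R_i+\sum_{j\in W}b_j&\le39n-10r-(39g-\Delta)-42f\\
&=39p+29r-3f+\Delta\\
&\le39p+36(r+d)=75p.
\end{aligned}
$$
This is (1) with $C=75$, so we finish with Lemma 4. The workers' bundles are acceptable by (A1), and the spares' bundles by (A2).

**Case 2: $\Delta>7r+3f+36d$.**

Let $W$ be the set of middle agents. Let $S$ consist of all low and parked agents, and write $q=2r+d$ for its initial size. Since $3g\ge\Delta>3q$, we start with $|W|\ge|S|+1$.

We maintain the invariant that all agents in $W$ have load at most $48$ and
$$R_i\le Q:=\sum_{j\in W}(48-\ell_j)+27|S|\qquad\text{for every }i\in W.\tag{3}$$

Initially $Q=9g+\Delta+27q$. For $i\in W$, Lemma 5(2) gives
$$R_i\le39n-33(f+g)-10r=6f+6g+39q-10r.$$
Using $q=2r+d$ and $3g\ge\Delta$, we obtain
$$Q-R_i\ge3g+\Delta-6f-14r-12d\ge2(\Delta-3f-7r-6d)>0.$$
So the invariant holds at the start.

While $|W|>|S|+1$, handle each arriving chore $e$ as follows. Let $j\in W$ minimize $c_j(e)$, and let $\ell_j$ be her load before the assignment.

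- (i) If $\ell_j+c_j(e)\le48$, give $e$ to $j$.
- (ii) If $48<\ell_j+c_j(e)\le75$, give $e$ to $j$ and delete $j$ from $W$.
- (iii) If $\ell_j+c_j(e)>75$ and $S\ne\emptyset$, give $e$ to a spare. Delete that spare from $S$ and delete $j$ from $W$.
- (iv) If $\ell_j+c_j(e)>75$ and $S=\emptyset$, give $e$ to $j$ and delete $j$ from $W$.

*The invariant is preserved.* In the four cases, $Q$ falls by $c_j(e)$, $48-\ell_j$, $75-\ell_j$ and $48-\ell_j$ respectively. Each amount is at most $c_j(e)$, whereas each $R_i$ with $i\in W$ falls by at least $c_j(e)$. Agents who stay in $W$ still have load at most $48$.

*All bundles stay acceptable.* This follows from (A1) in cases (i) and (ii), and from (A2) in case (iii).

In case (iv), all $q$ spares have already received a chore through (iii). Each of those chores cost more than $75-48=27$ to the cheapest agent then in $W$. Since $j$ was in $W$ at those times, each also costs $j$ more than $27$. The same holds for the current chore. Together with Lemma 5(3), this gives
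$$(f+g)+q+1=n+1$$
distinct chores that each cost $j$ more than $26$. So (A3) applies.

*Finishing.* Each step lowers $|W|-|S|$ by $0$ or $1$. Unless the input ends first, we reach $|W|=|S|+1$. At that point $Q\le\sum_{j\in W}(75-\ell_j)$, so (3) implies (1) with $C=75$. We finish with Lemma 4, and all bundles are acceptable by (A1) and (A2). ∎

### 4.2 Part (b)

Return to totals $n$, so that $\mu_i\ge1$.

Suppose $n=2k-1$. The algorithm of Section 3 gives each agent at most one chore or a load of at most $n/k=2-1/k$. This is the claimed bound.

Suppose $n=2k$, and let $\alpha=2-1/(k+1)$. Then $n=k\alpha+(\alpha-1)$. Choose $k+1$ agents, and give each chore to the cheapest of them until one has load above $\alpha-1$. Her bundle is acceptable by (∗), and she receives nothing more.

Let $W$ consist of the other $k$ chosen agents. Each $i\in W$ has
$$R_i\le n-(\alpha-1)-\sum_{j\in W}\ell_j=\sum_{j\in W}(\alpha-\ell_j).$$
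Finish with Lemma 4, taking $C=\alpha$ and using the $k-1$ unchosen agents as spares. ∎

### 4.3 Part (c)

Let $n=2$ and $\alpha=7/5$. Rescale both totals to $10$, so that $\mu_i\ge5$. A load of at most $7$ is acceptable. By (∗), an agent with load at most $2$ can accept any one chore.

Let $o_i$ be the cost to $i$ of the other agent's current bundle.

**Phase 1.** Give each chore to the agent for whom it is cheaper, until some load is at least $1$. Rename the agents so that the loads are then $\ell_1=x\ge1$ and $\ell_2=y<1$. Both bundles are acceptable, and $o_1\ge y$ and $o_2\ge x$. Put
$$\lambda=\frac{3-y}{2-y}>1.$$

**Phase 2.** While $o_1<3$ and $o_2<3$, give $e$ to agent 1 if
$$c_1(e)\le\lambda c_2(e)\quad\text{and}\quad c_1(e)<3-y,$$
and to agent 2 otherwise.

**Phase 3.** Once some $o_i\ge3$, give all remaining chores to that agent. Her final load is at most $10-3=7$.

It remains to show that Phase 2 keeps both bundles acceptable. Consider the moment just before one of its steps.

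Since $o_1<3$, every Phase 2 chore held by agent 2 has $c_1(e)<3-y$. By the rule, it must then have $c_1(e)>\lambda c_2(e)$. Hence
$$3>o_1\ge y+\lambda(\ell_2-y),$$
which gives $\ell_2<2$. So agent 2 can accept the next chore.

Similarly, $3>o_2\ge x+(\ell_1-x)/\lambda$. Since $x\ge1$ and $\lambda>1$,
$$\ell_1<x+\lambda(3-x)\le1+2\lambda.$$
If agent 1 receives the next chore, her load is therefore less than
$$1+2\lambda+(3-y)=7-\frac{y(1-y)}{2-y}\le7.\qquad∎$$

**Remark.** Before rescaling, this section uses only $c_i(M)\le n$ and $\mu_i\ge1$, with $R_i$ serving as an upper bound on the cost still to come. So Theorem 2 holds whenever the algorithm is told, for each agent, any positive number in $[c_i(M)/n,\ \mu_i]$: divide her costs by that number. In particular, it holds when all maximin shares are announced instead of the totals.

## 5. PROP: proof of Theorem 3

Let $\mathrm{OPT}=\min_A\max_i c_i(A_i)$, so that $\mathrm{PROP}^*=\max\{1,\mathrm{OPT}\}$. Put $h=\log_2n\ge2$.

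### Lower bound

Let $s=\lfloor h-\log_2h\rfloor+1$. Then $s\le h$ and $2^{s-1}\le n/h$, so $s2^{s-1}\le n$.

Run a knockout tournament with $s-1$ rounds on $2^{s-1}$ of the agents. For each match, present a chore that costs $1$ to the two players and $s$ to everyone else.

- If a non-player receives the chore, stop the tournament.
- Otherwise the recipient advances and the other player is eliminated.

If the tournament finishes, its winner has load $s-1$. Then present one more chore, costing $1$ to the winner and $s$ to everyone else. In every case, some agent now has load at least $s$.

At most $2^{s-1}$ chores have appeared, each costing at most $s$. So all remainders are nonnegative. Complete the instance by presenting, for each agent $i$, a chore that costs $R_i$ to her and $0$ to everyone else.

Offline, give the chore of each decided match to its eliminated player. Give the one other tournament chore to the winner or, if the tournament was stopped, to a player of the stopped match. Give each completing chore to an agent for whom it is free. All loads are at most $1$, so $\mathrm{PROP}^*=1$. The ratio is at least $s>h-\log_2h$.

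### Upper bound

The usual doubling of a guess for OPT loses a constant factor. We raise the guess in small steps and carry the potential across them.

Put
$$\delta=1/h,\qquad b=2-\delta,\qquad\eta=\sqrt{(\log_2h)/h}.$$
When $e$ arrives, compute the offline optimum of the chores seen so far, including $e$. (The model places no limit on running time.) Let $\lambda$ be the smallest of $1,\ 1+\eta,\ (1+\eta)^2,\dots$ that is at least this optimum. Give $e$ to an agent $i$ minimizing
$$b^{(\ell_i+c_i(e))/\lambda}-b^{\ell_i/\lambda}.$$

The value $\lambda$ never decreases, and $\lambda\le(1+\eta)\,\mathrm{PROP}^*$ throughout. A *phase* is a maximal run of chores with the same $\lambda$. Within a phase, define
$$\Phi=\frac1n\sum_i b^{\ell_i/\lambda}.$$
Let $\Phi^-$ and $\Phi^+$ be its values at the start and end of the phase, and let $\ell_i^+$ be the loads at the end.

*Within a phase.* The chores of the phase have an allocation $(O_1,\dots,O_n)$ with $c_i(O_i)\le\lambda$ for all $i$. By convexity, $b^z-1\le(b-1)z$ for $z\in[0,1]$. By the greedy choice, a chore $e\in O_i$ therefore increases $n\Phi$ by at most
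$$b^{\ell_i^+/\lambda}\,(b-1)\,\frac{c_i(e)}\lambda.$$
Summing over the phase gives $\Phi^+-\Phi^-\le(1-\delta)\Phi^+$, that is,
$$\Phi^+\le\Phi^-/\delta.\tag{4}$$

*Between phases.* The value $\lambda$ grows by a factor of at least $1+\eta$. By concavity of $z\mapsto z^{1/(1+\eta)}$,
$$\Phi^-_{\rm next}\le(\Phi^+)^{1/(1+\eta)}.\tag{5}$$

The first phase has $\Phi^-=1$. By induction from (4) and (5), every phase satisfies
$$\Phi^-\le\delta^{-1/\eta},\qquad\Phi^+\le\delta^{-1-1/\eta}.$$

At the end, every agent thus has $b^{\ell_i/\lambda}\le n\,h^{1+1/\eta}$. Since $\log_2(2-\delta)\ge1-\delta$, the competitive ratio is at most
$$\frac{(1+\eta)\big(h+(1+1/\eta)\log_2h\big)}{1-1/h}=h+O\big(\sqrt{h\log h}\big).\qquad∎$$

## 6. What remains open

For deterministic algorithms, PROPX is now settled exactly and PROP up to lower-order terms. For MMS I have improved only the upper bounds. The best guarantee lies in $[15/11,\ 7/5]$ for two agents, and the best guarantee valid for all $n$ lies in $[1.585,\ 25/13]$.
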